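# The bulk velocity of Brownian ratchets: the exact range of the Stokes' drift and the sharp zero-noise rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondratyev, Urbano and Vorotnikov proved that the one-dimensional stochastic Stokes' drift is non-zero for every non-constant potential. We determine exactly when the drift vanishes in every dimension, with or without inertia. In the overdamped case we also find the exact set of attainable velocities. The same authors conjectured that the bulk velocity of a general time-periodic ratchet converges to the deterministic rotation velocity as the diffusivity $\sigma$ tends to zero. We prove this with the rate $O(\sigma^{1/3})$ for every $C^{1,1}$ drift, uniformly in the tilting force and with no arithmetic or non-degeneracy assumption. The exponent $1/3$ and the Hölder class $C^{1,1}$ are both optimal.

## 1. Introduction

A Brownian ratchet is a diffusion
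$$dX_t=F(X_t,t)\,dt+\sqrt{2\sigma}\,dW_t \tag{1.1}$$
with periodic drift. Its *bulk velocity* is $\lim_{t\to\infty}\mathbb E X_t/t$. This is the quantity $v_\infty$ of Kondratyev, Urbano and Vorotnikov [KUV]. We write $\mathbb T=\mathbb R/\mathbb Z$.

### 1.1. The stochastic Stokes' drift

Fix $\sigma>0$, $\omega\in\mathbb R^d\setminus\{0\}$ and $\psi\in C^\infty(\mathbb T^d)$. A particle of mass $m\ge0$ in the travelling potential $\psi(x-\omega t)$ obeys
$$dX=-\nabla\psi(X-\omega t)\,dt+\sqrt{2\sigma}\,dW\qquad(m=0),$$
$$dX=V\,dt,\quad m\,dV=-\big(V+\nabla\psi(X-\omega t)\big)dt+\sqrt{2\sigma}\,dW\qquad(m>0).$$
Let $v(\psi)$ be its bulk velocity.

**Known results.** For $d=1$, $m=0$ and $\omega>0$, it is proved in [KUV, Proposition 4.3] that $0<v(\psi)<\omega$ for every non-constant $\psi$. This settled a conjecture of Blanchet, Dolbeault and Kowalczyk [BDK]. The proof uses an explicit formula that is available only in that setting. In general, the non-strict inequality $|v|^2\le\omega\cdot v$ is an instance of the entropy-production bounds of Wang–Oster [WO] and Dechant–Sasa [DS]. That inequality allows $v=0$.

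Let
$$B_\omega=\{z\in\mathbb R^d:\ |z|^2<\omega\cdot z\}$$
be the open ball with diameter $[0,\omega]$.

**Theorem A.** *Let $d\ge1$.*

1. *Let $m\ge0$. If $\omega\cdot\nabla\psi\equiv0$, then $v(\psi)=0$. Otherwise $v(\psi)\in B_\omega$, and in particular $v(\psi)\neq0$.*
2. *Let $m=0$. For each fixed $\sigma$ and $\omega$,*
$$\{v(\psi):\psi\in C^\infty(\mathbb T^d)\}=B_\omega\cup\{0\}.$$

Part 1 extends the theorem of [KUV] to all dimensions and masses, by identifying the equality case of the entropy bound. Part 2 shows that there is no further constraint when $m=0$. For example, if $d\ge2$ the drift can make any acute angle with $\omega$.

We also improve the semiadiabatic estimate of [KUV, Theorem 4.4]. That estimate is one-dimensional and has error $O(T^{-1/2}+\tau/T)$, with a constant depending on $\omega$.

**Proposition B.** *Let $F=-\nabla\psi(x)-H(t)$, where $H$ is bounded, $T$-periodic, has mean zero, and equals $\omega$ on $(\tau,T)$. Then the bulk velocity of (1.1) differs from the overdamped velocity $v(\psi)$ by at most $C(1+\tau)/T$. Here $C$ depends only on $d$, $\sigma$ and $\|\nabla\psi\|_\infty$.*

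### 1.2. The zero-noise limit

Now let $d=1$, and let $F$ be $1$-periodic in $x$ and $T$-periodic in $t$. Write $v_\sigma(F)$ for the bulk velocity. Then $v_0(F)=r/T$, where $r\in\mathbb R$ is the Poincaré rotation number of $\dot x=F(x,t)$.

**Known results.** For piecewise $C^3$ drifts, [KUV, Theorem 5.1] shows that if $r\ne0$, then $v_\sigma$ has the sign of $r$ for small $\sigma$. It is conjectured in [KUV, Remark 5.2] that $v_\sigma\to r/T$.

Convergence alone follows from a soft continuity argument, of the kind used for random rotation numbers by Li and Lu [LL]. Indeed, (3.1) below and Gronwall's lemma give the rate $O(1/\log(1/\sigma))$. This is also the optimal modulus of continuity for rotation numbers of general circle cocycles, by Gorodetski and Kleptsyn [GK].

For time-independent drifts, explicit formulas give a $\sigma^{1/3}$ scaling at a non-degenerate depinning threshold; see Reimann et al. [R] and the related work [CY]. For deterministic, strictly monotone $C^2$ families, Graczyk [G] proved that the rotation number is $1/2$-Hölder in the parameter, and Lang [La] showed that this is generically sharp. I know of no previous power rate in $\sigma$ for general time-periodic drifts.

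**Theorem C.** *Let $F$ be bounded, measurable and periodic as above. Suppose $F(\cdot,t)\in C^{1,1}$ and $|F_{xx}|\le L$. There is a constant $C$ such that*
$$|v_\sigma(F+H)-v_0(F+H)|\le C\sigma^{1/3}$$
*for every $\sigma>0$ and every bounded measurable $T$-periodic function $H(t)$.*

In particular, the whole noisy velocity–force curve converges uniformly to the deterministic one, typically a devil's staircase, at rate $\sigma^{1/3}$. Also, transport has the direction of $r$ as soon as $\sigma<(|v_0|/C)^3$.

**Proposition D (optimality).** *For each $\alpha\in(0,1]$ there is a travelling potential whose drift $F$ is $C^{1,\alpha}$ and satisfies*
$$v_\sigma(F)-v_0(F)\ge c\,\sigma^{\alpha/(2+\alpha)}\qquad(0<\sigma\le1)$$
*with $c>0$. For $\alpha=1$ one can take $F=-\cos2\pi(x+t)$.*

So the exponent in Theorem C cannot be improved even for analytic drifts, and the theorem fails in every class $C^{1,\alpha}$ with $\alpha<1$.

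Theorem C is the hardest of these results. If the flow were smoothly conjugate to a rotation, one could apply Itô's formula to the conjugacy. In general the conjugacy is singular or does not exist. We change the tilt slightly, so that the rotation number is irrational and lies at a controlled distance from a suitable rational. We then average the Denjoy conjugacy twice over closest-return intervals. The resulting test function is almost transported by the flow and has a sharply bounded second derivative.

Section 2 proves Theorem A and Proposition B. Sections 3–5 prove Theorem C, and Section 6 proves Proposition D. The notation of Section 2 is local to that section.

## 2. The Stokes' drift

Put $Y=X-\omega t \pmod{\mathbb Z^d}$.

### 2.1. Theorem A(1) for $m=0$

The elliptic diffusion $Y$ has a unique invariant density $g$, which is smooth and positive. Set $\mu=\psi+\sigma\log g$. The stationary equation and the velocity $v=v(\psi)$ are given by
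$$\operatorname{div}\big(g(\omega+\nabla\mu)\big)=0,\qquad v=-\int g\nabla\psi=-\int g\nabla\mu. \tag{2.1}$$
Testing the equation with $\mu$ gives $\int g|\nabla\mu|^2=\omega\cdot v$. Hence
$$\omega\cdot v-|v|^2=\int g\,|\nabla\mu+v|^2. \tag{2.2}$$

If $\omega\cdot\nabla\psi\equiv0$, then $\omega\cdot v=0$, and (2.2) forces $v=0$.

If $v\notin B_\omega$, then (2.2) gives $\nabla\mu=-v$. By periodicity, $\mu$ is constant. Then (2.1) gives $\omega\cdot\nabla g=0$, and so $\omega\cdot\nabla\psi\equiv0$. ∎

### 2.2. Theorem A(1) for $m>0$

The process $(Y,V)$ has generator
$$\mathcal L=(V-\omega)\cdot\nabla_y-m^{-1}(V+\nabla\psi)\cdot\nabla_V+\sigma m^{-2}\Delta_V .$$
We use the standard fact that this Langevin process is ergodic, with a smooth positive invariant density $g$ having all moments finite (see, e.g., [JPS]). Thus $v=\int Vg$. Integrating $\mathcal LV$ and $\mathcal L(\psi+m|V|^2/2)$ against $g$ gives
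$$v=-\int g\nabla\psi,\qquad \int|V|^2g=\omega\cdot v+\frac{\sigma d}{m}. \tag{2.3}$$

Next take $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$. Define $\eta$ by $\eta(0)=\eta'(0)=0$ and $\eta''(s)=\zeta(s)/s$. Then $0\le\eta(g)\le C_\zeta g$. Since $\mathcal L^*g=0$,
$$\mathcal L^*\eta(g)=\frac{\sigma}{m^2}\,\zeta(g)\frac{|\nabla_Vg|^2}{g}-\frac dm\int_0^g\zeta(s)\,ds .$$
Test this identity with $\chi(V/R)$, where $\chi$ is a radially non-increasing cutoff equal to $1$ near $0$. The functions $\mathcal L[\chi(V/R)]$ are uniformly bounded and tend to zero pointwise as $R\to\infty$. So the left side contributes zero in the limit. Then let $\zeta\uparrow1$. Monotone convergence gives
$$\int\frac{|\nabla_Vg|^2}{g}=\frac{md}{\sigma}.$$
Together with (2.3) and $\int(V-v)\cdot\nabla_Vg=-d$, this yields
$$\omega\cdot v-|v|^2=\int g\,\Big|V-v+\frac\sigma m\nabla_V\log g\Big|^2. \tag{2.4}$$

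If $\omega\cdot\nabla\psi\equiv0$, then (2.3) and (2.4) give $v=0$.

If $v\notin B_\omega$, then (2.4) gives $g=e^{\xi(y)-m|V-v|^2/(2\sigma)}$ with $\xi$ smooth and periodic. The equation $\mathcal L^*g=0$ becomes
$$\sigma(V-\omega)\cdot\nabla\xi+(V-v)\cdot(v+\nabla\psi)=0\qquad\text{for all }(y,V).$$
The coefficient of $V$ gives $\nabla(\sigma\xi+\psi)=-v$, so $v=0$ by periodicity. Setting $V=0$ then gives $\omega\cdot\nabla\psi\equiv0$. ∎

### 2.3. Theorem A(2)

We read (2.1) backwards, as a conductivity problem. Given a smooth positive $\gamma$ on $\mathbb T^d$, let $\mu_\gamma$ be the smooth periodic mean-zero solution of $\operatorname{div}(\gamma(\omega+\nabla\mu_\gamma))=0$. The potential $\psi=\mu_\gamma-\sigma\log\gamma$ has invariant density $\gamma/\int\gamma$. Its velocity is therefore
$$\mathcal V(\gamma)=\omega-\frac{\int\gamma(\omega+\nabla\mu_\gamma)}{\int\gamma}.$$
We must show that $\mathcal V$ takes every value $z_*\in B_\omega$. We use laminates, a classical device in homogenization [M].

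Fix a closed ball $K\subset B_\omega$ centred at $z_*$. For $z\in K$ put
$$n=\frac z{|z|},\qquad \lambda=\frac{|z|^2}{\omega\cdot z}\in(0,1),\qquad s=\sqrt{1-(1-\lambda)^2},\qquad \omega_\perp=\omega-(\omega\cdot n)n.$$
Then $z=\lambda(\omega\cdot n)n$. The mean of $(1+s\cos\theta)^{-1}$ is $(1-\lambda)^{-1}$. So there is a $2\pi$-periodic function $\xi$ with $\xi(0)=0$ and
$$\xi'(\theta)=(\omega\cdot n)\Big(\frac{1-\lambda}{1+s\cos\theta}-1\Big).$$

Let $0<\varepsilon<1/2$. Choose $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ outside a subset of the cube of measure at most $\varepsilon^2$. Choose $k\ge\|\nabla\chi\|_\infty/\varepsilon$ and write $\theta=k\,n\cdot x$. Define on the cube, and extend periodically,
$$\gamma_z=1+s\chi\cos\theta,\qquad \tilde\mu=\frac{\chi\,\xi(\theta)}k,$$
$$J=\omega-z+\frac sk\big[\omega_\perp(n\cdot\nabla)-n(\omega_\perp\cdot\nabla)\big](\chi\sin\theta).$$
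The field $J$ is divergence free and has mean $\omega-z$. Where $\chi=1$,
$$\gamma_z(\omega+\nabla\tilde\mu)=\omega-z+s\cos\theta\,\omega_\perp=J.$$
Elsewhere both $\gamma_z(\omega+\nabla\tilde\mu)$ and $J$ are bounded in terms of $K$ and $\omega$. So $R=\gamma_z(\omega+\nabla\tilde\mu)-J$ satisfies $\|R\|_{L^2}\le C\varepsilon$.

We have $\operatorname{div}(\gamma_z\nabla(\mu_{\gamma_z}-\tilde\mu))=-\operatorname{div}R$ and $\gamma_z\ge1-\max_Ks>0$. The energy estimate gives $\|\nabla(\mu_{\gamma_z}-\tilde\mu)\|_{L^2}\le C\varepsilon$. An integration by parts gives $|\int\gamma_z-1|\le\varepsilon$. Hence
$$|\mathcal V(\gamma_z)-z|\le C\varepsilon\qquad(z\in K).$$
For small $\varepsilon$, the continuous map $z\mapsto z_*+z-\mathcal V(\gamma_z)$ sends $K$ into $K$. By Brouwer's theorem it has a fixed point, at which $\mathcal V(\gamma_z)=z_*$. ∎

### 2.4. Proposition B

Since $H$ has mean zero, the bulk velocity is the long-time average of $-\mathbb E\nabla\psi(X_t)$. While $H=\omega$, the process $X \bmod\mathbb Z^d$ evolves as the process $Y$ of Section 2.1.

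The process $Y_t+\omega t$ has drift bounded by $\|\nabla\psi\|_\infty$. By Aronson's Gaussian lower bound for bounded drifts [A], its time-one transition density on the torus is at least some $c=c(d,\sigma,\|\nabla\psi\|_\infty)\in(0,1)$. The same bound holds for $Y$.

Thus each unit of time contracts $L^1$ distances between laws by the factor $1-c$. For $\tau<t<T$ and every integer $j\ge0$, the law of $X_{jT+t}\bmod\mathbb Z^d$ is within $2(1-c)^{\lfloor t-\tau\rfloor}$ of $g$. Averaging over a period bounds the error by $2\|\nabla\psi\|_\infty(\tau+1/c)/T$. ∎

## 3. Reductions for Theorem C

Rescale time so that $T=1$. Periodicity gives $|F_x|\le L$ and $|F-\int_0^1F\,dx|\le L$. Hence $|v_\sigma(F)-\iint F|\le L$ for all $\sigma\ge0$, and it suffices to treat small $\sigma$.

For a fixed Brownian path, the solution $X_t^x$ starting at $x$ is non-decreasing in $x$ and in $F$, and $X_t^{x+1}=X_t^x+1$. So $\mathbb EX_n^x-x$ has oscillation at most $1$ in $x$. By the Markov property, its maximum is subadditive in $n\in\mathbb N$ and its minimum is superadditive. Therefore $v_\sigma$ exists and
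$$\Big|v_\sigma(F)-\frac{\mathbb EX_n^x-x}{n}\Big|\le\frac1n\qquad(\sigma\ge0). \tag{3.1}$$
It follows that $v_\sigma$ is non-decreasing in $F$. By Gronwall's lemma it is also continuous for the norm $\int_0^1\sup_x|\cdot|\,dt$, among drifts with a common Lipschitz constant.

Let
$$\vartheta(r)=\sup_{|y|\le r}\|F_{xx}(\cdot+y,\cdot)-F_{xx}\|_{L^1(\mathbb T^2)},$$
so that $\vartheta(r)\to0$ as $r\to0$. Neither adding $H(t)$ nor mollifying increases $L$ or $\vartheta$. Mollifications converge in the norm above.

It therefore suffices to prove a uniform estimate over the class $\mathcal F$ of all **smooth** drifts on $\mathbb T^2$ whose second $x$-derivative is bounded by $L$ and has $L^1$ modulus at most $\vartheta$. From now on $F\in\mathcal F$. **All constants in Sections 3–5, including those implicit in $\asymp$, depend only on $L$ and $\vartheta$.**

Write $\mathcal D=\partial_t+F\partial_x$. For $\sigma>0$, the equation $g_t+(Fg)_x=\sigma g_{xx}$ has a positive solution on $\mathbb T^2$ with $\int g\,dx=1$ [KUV, Theorem 2.2]. Put $\langle G\rangle=\iint_{\mathbb T^2}Gg$. Then $v_\sigma=\langle F\rangle$. Integration by parts gives
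$$v_\sigma=\langle\mathcal Du+\sigma u_{xx}\rangle \tag{3.2}$$
whenever $u-x$ is periodic in both variables, $u\in C^1$, and $u_{xx}$ is continuous.

## 4. Uniform estimates for the deterministic flow

In this section $\rho=v_0(F)$ is irrational. The methods are those of Denjoy, Herman [H] and Yoccoz [Y]. We need constants that do not depend on $\rho$, so we give proofs.

### 4.1. Notation and distortion

Let $\varphi_s^t(x)$ be the position at time $t+s$ of the solution of $\dot x=F$ that is at $x$ at time $t$. We usually omit $t$; all estimates are uniform in it. A prime denotes $\partial_x$.

By Denjoy's theorem, the time-one map is topologically conjugate to the rotation by $\rho$. Transporting the conjugacy along the flow gives a continuous function $h(x,t)$, strictly increasing in $x$, such that $h-x$ is periodic in both variables and
$$h(\varphi_s^t(x),t+s)=h(x,t)+\rho s. \tag{4.1}$$
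The *$h$-length* of an interval is the length of its image under $h(\cdot,t)$.

Let $a_n$ and $p_n/q_n$ be the partial quotients and convergents of $\rho$, with $(p_{-1},q_{-1})=(1,0)$ and $q_0=1$. Put $\beta_n=(-1)^n(q_n\rho-p_n)>0$. The sequence $\beta_n$ is strictly decreasing, and
$$q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad \beta_{n-1}=a_{n+1}\beta_n+\beta_{n+1},\qquad q_{n+1}\beta_n\le1.$$
We also use the classical *spacing property*: the points $j\rho$, $0\le j<q_{n+1}$, cut $\mathbb T$ into arcs with lengths in $[\beta_n,2\beta_n)$.

For $n\ge-1$ define
$$f_n=\varphi_{q_n}-p_n,\qquad \ell_n(x)=|f_n(x)-x|,\qquad J_n(x)=\{y:|h(y)-h(x)|\le\beta_n\}.$$
Thus $\ell_{-1}=1$ and $h\circ f_n=h+(-1)^n\beta_n$. The endpoints of $J_n(x)$ are $f_n^{\pm1}(x)$.

The nonlinearity of the flow is
$$N_s:=(\log\varphi_s')'=\int_0^sF_{xx}(\varphi_u,t+u)\,\varphi_u'\,du. \tag{4.2}$$

Let $J$ be an interval of $h$-length at most $4\beta_n$. By the spacing property, for each $s$ the intervals $\varphi_{s+j}J$, $0\le j<q_{n+1}$, cover each point of $\mathbb T$ at most five times. So for every $e\in L^1(\mathbb T^2)$,
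$$\int_0^{q_{n+1}}\!\!\int_J|e(\varphi_s(x),t+s)|\,\varphi_s'(x)\,dx\,ds\le5\|e\|_{L^1}. \tag{4.3}$$
Taking $e=F_{xx}$ gives $\int_J|N_s|\le5L$ for $0\le s\le q_{n+1}$. This bounds the distortion of $\varphi_s$ on $J$. Using (4.3) again with $e=1$, and then (4.2), we obtain for $x\in J$ and $0\le s\le q_{n+1}$
$$\varphi_s'(x)\asymp\frac{|\varphi_sJ|}{|J|},\qquad \int_0^{q_{n+1}}\varphi_u'(x)\,du\le\frac C{|J|},\qquad |N_s(x)|\le\frac C{|J|}. \tag{4.4}$$
We may always take $J$ to be the interval between $x$ and $f_n(x)$, so that $|J|=\ell_n(x)$.

Denjoy's inequality [H] states that $|\log f_n'|\le\operatorname{Var}_{\mathbb T}\log\varphi_1'$. By (4.2), this variation is at most $L$. Hence $\ell_n(f_n^{\pm1}x)\asymp\ell_n(x)$, and both halves of $J_n(x)$ have length comparable to $\ell_n(x)$. Moreover, for some $\lambda=\lambda(L)\in(0,1)$,
$$\ell_n(y)\asymp\ell_n(x)\ \ \text{for }y\in J_n(x),\qquad \ell_n\le C\ell_{n-1},\qquad \ell_n\le C\lambda^n. \tag{4.5}$$

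For the first claim, the interval between $y$ and $f_n(y)$ lies between $f_n^{-2}(x)$ and $f_n^2(x)$, and the roles of $x$ and $y$ are symmetric. The second follows from $J_n(x)\subset J_{n-1}(x)$. For the third, $\beta_n>2\beta_{n+2}$ gives
$$\ell_n\ge\ell_{n+2}+\ell_{n+2}\circ f_{n+2}\ge(1+e^{-L})\ell_{n+2}.$$

### 4.2. Three lemmas

The first lemma is a local form of Glaeser's inequality for positive functions.

**Lemma 1.** *For $n\ge0$,*
$$|\ell_n''|\le\frac C{\ell_{n-1}},\qquad |\ell_n'|\le C\sqrt{\frac{\ell_n}{\ell_{n-1}}},\qquad \ell_{n-1}\le Ca_{n+1}^2\,\ell_n .$$

*Proof.* We have $\ell_n''=\pm f_n'N_{q_n}$. So the first bound follows from Denjoy's inequality and (4.4) at level $n-1$.

Fix $x$ and put $r=c\sqrt{\ell_n(x)\ell_{n-1}(x)}$. By (4.5), we can fix $c$ so small that $[x-r,x+r]\subset J_{n-1}(x)$. On this interval $|\ell_n''|\le C/\ell_{n-1}(x)$. Since $\ell_n>0$, Taylor's formula gives
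$$0<\ell_n(x)-r|\ell_n'(x)|+Cr^2/\ell_{n-1}(x).$$
This is the second bound.

Taylor's formula now also gives $\ell_n\le C\ell_n(x)$ on $[x-r,x+r]$. Since $(a_{n+1}+1)\beta_n>\beta_{n-1}$, the $f_n$-orbit of $x$ leaves this interval within $a_{n+1}+1$ steps. Thus $r\le C(a_{n+1}+1)\ell_n(x)$, which gives the third bound. ∎

For a single map, the convergence in the next lemma is known; see Katznelson–Ornstein [KO]. To obtain uniformity we adapt the Schwarzian-derivative argument of [Y].

**Lemma 2.** *There is a sequence $\varepsilon_n\to0$, depending only on $L$ and $\vartheta$, such that $|\log f_n'|\le\varepsilon_n$.*

*Proof.* Put $r=\lambda^{n/2}$. Split $F_{xx}=b+e$, where $b(x,t)=r^{-1}\int_0^rF_{xx}(x+y,t)\,dy$. Then
$$|b|\le L,\qquad |b_x|\le 2L/r,\qquad \|e\|_{L^1}\le\vartheta(r).$$
For $0\le s\le q_{n+1}$, split (4.2) accordingly as $N_s=B_s+E_s$. We have
$$|E_s|\le E^*:=\int_0^{q_{n+1}}|e(\varphi_u,t+u)|\,\varphi_u'\,du.$$
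By (4.3), $\int_JE^*\le5\vartheta(r)$ whenever $J$ has $h$-length at most $4\beta_n$.

Below, $b$ and $b_x$ are evaluated at $(\varphi_u,t+u)$. Since $\partial_uB_u=b\varphi_u'$ and $\varphi_u''=\varphi_u'(B_u+E_u)$,
$$B_s'=\tfrac12B_s^2+R_s,\qquad R_s=\int_0^s\big(b_x\varphi_u'+bE_u\big)\varphi_u'\,du. \tag{4.6}$$
Let $J$ have $h$-length $\beta_n$. Each $|\varphi_uJ|$ is a value of $\ell_n$, so $\varphi_u'\le C\lambda^n/|J|$ on $J$. By (4.4),
$$\int_J|R_s|\le\frac{\eta}{|J|},\qquad \eta:=C\big(\lambda^{n/2}+\vartheta(\lambda^{n/2})\big).$$

The periodic function $|B_s|$ attains its maximum $M$ at some point $x_0$; write $B_s(x_0)=\pm M$. Choose $J$ of $h$-length $\beta_n$ with endpoint $x_0$, lying to the right of $x_0$ if the sign is $+$ and to the left otherwise. Integrating (4.6) gives
$$M\ge\pm B_s(x)\ge M+\frac12\Big|\int_{x_0}^xB_s^2\Big|-\frac\eta{|J|}\qquad(x\in J).$$
Either $M\le2\eta/|J|$, or $|B_s|\ge M/2$ throughout $J$. In the second case, the other endpoint of $J$ gives $M^2|J|/8\le\eta/|J|$. In both cases
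$$M\le\frac{2\eta+\sqrt{8\eta}}{\min_x\ell_n}.$$

Let $x_*$ minimize $\ell_n$, and put $J_*=\{y:|h(y)-h(x_*)|\le2\beta_n\}$. Then $|J_*|\le C\min_x\ell_n$. Therefore
$$\int_{J_*}|N_s|\le C(\eta+\sqrt\eta)=:\frac{\varepsilon_n}2\qquad(0\le s\le q_{n+1}). \tag{4.7}$$
Since $f_n'(x_*)=1$, this gives $|\log f_n'|\le\varepsilon_n/2$ on $J_*$.

By the spacing property, every point is congruent mod $1$ to some $\varphi_j(y)$ with $y\in J_n(x_*)$ and integer $0\le j<q_{n+1}$. The maps $\varphi_j$ and $f_n$ commute, so
$$\log f_n'(\varphi_jy)=\log f_n'(y)+\int_y^{f_n(y)}N_j .$$
Both $y$ and $f_n(y)$ lie in $J_*$, so (4.7) finishes the proof. ∎

The next lemma is a uniform relative of the derivative growth bounds in [PS, W].

**Lemma 3.** *For $n\ge0$ we have $\ell_{n-1}\ge c\,q_n^{-5/2}$.*

*Proof.* Fix $j\ge0$ and write $a=a_{j+1}$. The point $f_{j-1}(x)$ lies between $x$ and $f_j^{-(a+1)}(x)$. So Lemmas 1 and 2 give
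$$\frac{\ell_{j-1}}{\ell_j}\le\min\big\{Ca^2,\ (a+1)e^{(a+1)\varepsilon_j}\big\}.$$
Choose $A$ so that $Ca^2\le((a+1)/\sqrt2)^{5/2}$ for $a>A$. Then choose $j_0$ so that $e^{(A+1)\varepsilon_j}\le2^{1/4}$ for $j\ge j_0$. For every $a\ge1$ we have $2^{1/4}(a+1)\le((a+1)/\sqrt2)^{5/2}$. Hence
$$\frac{\ell_{j-1}}{\ell_j}\le\Big(\frac{a_{j+1}+1}{\sqrt2}\Big)^{5/2}\qquad(j\ge j_0).$$
For $j<j_0$ the same bound holds up to a constant factor. Multiplying over $0\le j<n$ gives
$$\frac1{\ell_{n-1}}\le C\Big(\prod_{i=1}^n\frac{a_i+1}{\sqrt2}\Big)^{5/2}.$$
For $i\ge2$,
$$\tfrac12(a_i+1)(a_{i-1}+1)\le a_ia_{i-1}+1\le q_i/q_{i-2}.$$
Also $(a_1+1)/\sqrt2\le\sqrt2\,q_1$. Grouping the factors in pairs from the top shows that the product is at most $\sqrt2\,q_n$. ∎

## 5. Proof of Theorem C

### 5.1. Rotation numbers near a rational

**Proposition 4.** *There are constants $\kappa\in(0,1/4]$ and $C$ with the following property. Let $F\in\mathcal F$ have irrational $\rho=v_0(F)$. Let $p/q$ be a reduced fraction with $\Delta:=|\rho-p/q|\le\kappa/q^2$. Then for all $\sigma>0$,*
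$$|v_\sigma(F)-\rho|\le C\Big(q^2\Delta^2+\frac{\sigma}{\Delta^2}\Big).$$

*Proof.* Since $\Delta<1/(2q^2)$, Legendre's theorem gives $p/q=p_n/q_n$ for some $n\ge0$. Put
$$\beta=\beta_n=q\Delta,\qquad \tilde\beta=q\rho-p=\pm\beta,\qquad D(x,t)=\varphi_q^t(x)-x-p=(-1)^n\ell_n.$$
Then $h(x+D,t)=h(x,t)+\tilde\beta$ and $a_{n+1}\le1/(q\beta)$. If $x(t)$ is a trajectory, so is $x(t)+D(x(t),t)=x(t+q)-p$. In particular,
$$\mathcal DD=F(x+D,t)-F(x,t). \tag{5.1}$$

**Step 1: the first average.** Define
$$w(x,t)=\frac1D\int_x^{x+D}h(y,t)\,dy .$$
By (4.1) and a change of variables,
$$w(\varphi_s(x),t+s)=\rho s+\frac{\int_x^{x+D}h(y,t)\varphi_s'(y)\,dy}{\int_x^{x+D}\varphi_s'(y)\,dy},\qquad D=D(x,t).$$
The right side is $C^1$ in $(x,s)$, so $w\in C^1$. Differentiate at $s=0$, where $\partial_s\varphi_s'=F_x$. This shows that $\mathcal Dw-\rho$ is the covariance of $h$ and $F_x$ under the uniform distribution on the interval between $x$ and $x+D$. Their oscillations there are at most $\beta$ and $L\ell_n$. Hence
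$$|\mathcal Dw-\rho|\le L\beta\ell_n. \tag{5.2}$$

Differentiating the definition of $w$ in $x$ gives
$$w'=\frac{\tilde\beta}{D}+\frac{D'}{D}\,(h+\tilde\beta-w),\qquad |h+\tilde\beta-w|\le\beta .$$
Fix $x_0$ and put $\theta=\sqrt{\ell_n(x_0)/\ell_{n-1}(x_0)}\le C$. By Lemma 1 and (4.5), on $J_n(x_0)$ we have $|D|\asymp\ell_n(x_0)$ and $|D'|\le C\theta$. Therefore
$$\Big|w'(y)-\frac{\tilde\beta}{D(x_0)}\Big|\le\frac{C\beta\theta}{\ell_n(x_0)}\qquad(y\in J_n(x_0)). \tag{5.3}$$
In particular, $|w'|\le C\beta/\ell_n(x_0)$ on $J_n(x_0)$.

**Step 2: the second average.** Fix a probability density $K\in C_c^\infty(0,1)$ and define
$$u(x,t)=\int_0^1K(z)\,w(x+zD,t)\,dz=\int k(x,y,t)\,w(y,t)\,dy,$$
where $k=|D|^{-1}K((y-x)/D)$ and $D=D(x,t)$. The function $u$ is admissible in (3.2). By (5.1),
$$\mathcal Du=\int_0^1K(z)\Big\{(\mathcal Dw)(x+zD)+w'(x+zD)\big[(1-z)F(x)+zF(x+D)-F(x+zD)\big]\Big\}dz .$$
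The square bracket is at most $L\ell_n^2$ in absolute value. So (5.2), (5.3) and (4.5) give
$$|\mathcal Du-\rho|\le C\beta\ell_n. \tag{5.4}$$

To bound $u''(x_0)$, write
$$w(y)=w(x_0)+\frac{\tilde\beta}{D(x_0)}(y-x_0)+R(y).$$
By (5.3), $|R|\le C\beta\theta$ on $J_n(x_0)$. In the rest of this step, $D$, $\ell_n$ and $\ell_{n-1}$ are evaluated at $x_0$.

By the first formula for $u$, the affine part of $w$ contributes at most
$$\frac{\beta|D''|}{\ell_n}\le \frac{C\beta\theta^2}{\ell_n^2}$$
to $|u''(x_0)|$. For $R$ we use the second formula. The function $\partial_x^2k(x_0,\cdot,t)$ is supported in $J_n(x_0)$. It is bounded by $C\ell_n^{-3}$, because $|D'|\le C$ and $|DD''|\le C$. So $R$ contributes at most $C\beta\theta/\ell_n^2$.

Adding these contributions and applying Lemmas 1 and 3,
$$|u''|\le\frac{C\beta}{\ell_{n-1}^{1/2}\ell_n^{3/2}}\le\frac{C\beta a_{n+1}^3}{\ell_{n-1}^2}\le C\beta\,(q\beta)^{-3}q^5=\frac C{\Delta^2}. \tag{5.5}$$
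Inserting (5.4) and (5.5) in (3.2) gives
$$|v_\sigma-\rho|\le C_0\beta\langle\ell_n\rangle+C\sigma/\Delta^2. \tag{5.6}$$

**Step 3: the mean of $\ell_n$.** Let $U(x,t)=q^{-1}\int_0^q\varphi_s^t(x)\,ds$. It is also admissible in (3.2). Since $\mathcal D\varphi_s^t=\partial_s\varphi_s^t$, we have $q\,\mathcal DU=p+D$. By (4.4) at level $n-1$ and Lemma 3,
$$q|U''|\le\int_0^q\varphi_s'|N_s|\,ds\le C\ell_{n-1}^{-2}\le Cq^5 .$$
So (3.2) gives $|qv_\sigma-p-\langle D\rangle|\le C\sigma q^5$. Since $D$ has constant sign,
$$\langle\ell_n\rangle=|\langle D\rangle|\le\beta+q|v_\sigma-\rho|+C\sigma q^5 .$$
Substituting in (5.6),
$$|v_\sigma-\rho|\le C_0\beta^2+C_0q\beta\,|v_\sigma-\rho|+C\sigma\beta q^5+C\sigma/\Delta^2 .$$
The constant $C_0$ does not depend on $\kappa$, and $q\beta=q^2\Delta\le\kappa$. Choose $\kappa=\min\{1/4,\,1/(2C_0)\}$ and absorb the second term on the left. Finally, $\beta=q\Delta$ and $\beta q^5=q^6\Delta\le\Delta^{-2}$. ∎

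### 5.2. Choosing the rotation number

**Lemma 5.** *Let $0<\delta\le\kappa/2$ and $\alpha\in\mathbb R$. There are an irrational $\rho$ with $|\rho-\alpha|\le4\delta/\kappa^2$ and a reduced fraction $p/q$ such that $\Delta=|\rho-p/q|$ satisfies*
$$\delta\le\Delta\le\kappa/q^2,\qquad q^2\Delta^2\le2\delta/\kappa .$$

*Proof.* Let $Q=\lfloor\sqrt{\kappa/(2\delta)}\rfloor\ge1$. Dirichlet's theorem gives a reduced fraction $p/q$ with $q\le Q$ and $|q\alpha-p|\le1/(Q+1)$. Thus $\Delta_0=|\alpha-p/q|$ satisfies $q^2\Delta_0^2\le2\delta/\kappa$.

If $2\delta\le\Delta_0\le\kappa/q^2$, take an irrational $\rho$ between $\alpha$ and $p/q$, within $\delta$ of $\alpha$.

Otherwise $\Delta_0<2\delta$ or $q^2\Delta_0>\kappa$. In both cases $\Delta_0\le2\delta/\kappa^2$. Take any irrational $\rho$ with $\delta<|\rho-p/q|<2\delta$. Then $q^2\Delta\le2\delta Q^2\le\kappa$ and $q^2\Delta^2\le2\kappa\delta$. Also $|\rho-\alpha|\le2\delta+2\delta/\kappa^2\le4\delta/\kappa^2$. ∎

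### 5.3. Conclusion

Let $F\in\mathcal F$ be arbitrary and put $\delta=\sigma^{1/3}$. We may assume $\delta\le\kappa/2$. Apply Lemma 5 with $\alpha=v_0(F)\pm5\delta/\kappa^2$. This gives irrationals
$$\rho_-<v_0(F)<\rho_+,\qquad |\rho_\pm-v_0(F)|\le9\delta/\kappa^2.$$

The function $a\mapsto v_0(F+a)$ is continuous, non-decreasing and onto $\mathbb R$. So there are constants $H_-<0<H_+$ with $v_0(F+H_\pm)=\rho_\pm$. The drifts $F+H_\pm$ belong to $\mathcal F$. Proposition 4 and Lemma 5 give
$$|v_\sigma(F+H_\pm)-\rho_\pm|\le C(\delta+\sigma/\delta^2)\le C\delta .$$
By monotonicity,
$$v_\sigma(F+H_-)\le v_\sigma(F)\le v_\sigma(F+H_+).$$
Hence $|v_\sigma(F)-v_0(F)|\le C\sigma^{1/3}$ uniformly on $\mathcal F$. By Section 3, this proves Theorem C. ∎

## 6. Proof of Proposition D

This is the threshold scaling of [R]; we include the short proof. Let $b(y)=c_\alpha|\sin\pi y|^{1+\alpha}$, normalized so that $\int_0^1b=1$. Put
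$$F(x,t)=b(x+t)-1.$$
This drift is $C^{1,\alpha}$ and has spatial mean zero, so it comes from a travelling periodic potential. For $\alpha=1$ it equals $-\cos2\pi(x+t)$.

The process $Y=X+t$ has the autonomous drift $b$. Since $b(0)=0$, we have $v_0(F)=-1$. Thus $V:=v_\sigma(F)-v_0(F)$ is the bulk velocity of $Y$. The invariant density $g$ of $Y \bmod 1$ solves $bg-\sigma g'=V$, so
$$g(y)=\frac V\sigma\int_0^\infty\exp\Big(-\frac1\sigma\int_y^{y+s}b\Big)ds .$$

For $s\ge1$ we have $\int_y^{y+s}b\ge s/2$. For $|y|\le1/2$ and $0\le s\le1$,
$$\int_y^{y+s}b\ge c\,s(|y|+s)^{1+\alpha}.$$
Indeed, if $s\le|y|/2$, the whole interval $[y,y+s]$ is at distance at least $|y|/2$ from $\mathbb Z$. If $s>|y|/2$, at least half of it is at distance at least $s/8$ from $\mathbb Z$.

Now use $\int_{-1/2}^{1/2}g=1$ and rescale $y$ and $s$ by $\sigma^{1/(2+\alpha)}$. This gives
$$\frac1V\le2+\sigma^{-\alpha/(2+\alpha)}\int_{\mathbb R}\int_0^\infty e^{-cs(|y|+s)^{1+\alpha}}\,ds\,dy .$$
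The inner integral is at most $C\min\{1,|y|^{-1-\alpha}\}$, so the double integral is finite. Hence $V\ge c\,\sigma^{\alpha/(2+\alpha)}$ for $0<\sigma\le1$. ∎
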